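\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
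\newcommand{\eps}{\varepsilon}
\title{Canonical curves and their apolar cubics: rank and reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a non--hyperelliptic smooth complex projective curve of genus $g$. By Macaulay's duality, each Artinian reduction of its canonical ring corresponds to a cubic form in $g-2$ variables. The Waring rank of the general such form is the apolarity $\ap(C)$, and Iliev and Ranestad showed that $\ap(C)\le 2g-4$ for the general curve.

We prove that equality holds when $g$ is large, and we find all the minimal decompositions. For every curve of genus $g\ge11$ and Clifford index at least $3$ we also determine which other curves share one of its cubics. In particular, if the Wahl map is surjective, any single apolar cubic determines the curve. For $g=10$ and $g\ge 12$ the apolar cubics are dense in an irreducible component of an explicit determinantal locus.
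\end{abstract}

\maketitle

\section{Introduction and notation}

We work over $\C$. Let $C\subseteq\PP^{g-1}$ be a smooth canonical curve of genus $g$, with homogeneous coordinate ring $R$. For each base point free pencil $W\subseteq H^0(K_C)$ the ring $R/WR$ is Artinian Gorenstein with Hilbert function $(1,g-2,g-2,1)$. It is therefore the apolar algebra of a cubic form $f_{C,W}$ on $V:=H^0(K_C)/W$, unique up to scalars. The \emph{apolarity} $\ap(C)$ is the least number of cubes of linear forms whose sum is $f_{C,W}$, for general $W$.

Three questions arise from this construction: what is the rank of the cubic, how much of the curve does it remember, and which cubics occur?

The first question has been studied mostly for special curves. De Poi and Zucconi \cite{DPZ} proved that $\ap(C)=g-2$ characterizes trigonal curves and plane quintics. Ballico, Casnati and Notari \cite{BCN}, whose paper is the starting point of the present one, classified the curves with $\ap(C)=g-1$. Both results rest on surfaces of low degree containing $C$, for which see also \cite{Ca1}, \cite{Ca2} and \cite{CH}.

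At the other end, Iliev and Ranestad \cite[Section 3]{IR} proved that $\ap(C)\le2g-4$ for the general curve. They obtained one decomposition from each of the $6g-6$ tangent hyperplanes in $W$, and left open whether there are others. We show that their bound is the true value and we describe all the decompositions.

\begin{thmA}
There is an integer $g_0$ such that a general curve $C$ of genus $g\ge g_0$ satisfies
$$\ap(C)=2g-4.$$
For general $W$ the cubic $f_{C,W}$ is a sum of $2g-4$ cubes in infinitely many ways. Each of them is obtained by projecting $2g-4$ points of a divisor of $W$ from a point on the line spanned by the remaining two (see Definition \ref{standard}).
\end{thmA}

We do not estimate $g_0$. The remaining results hold in an explicit range, and for all pencils.

The answer to the second question depends on the Wahl map $\bigwedge^2H^0(K_C)\to H^0(K_C^3)$, $s\wedge t\mapsto s\,dt-t\,ds$. For a cubic $f$ on $V$ with apolar ideal $f^\perp\subseteq\Sym V$, consider the multiplication
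$$\mu_f\colon\Sym^2(f^\perp)_2\longrightarrow\Sym^4V.$$
Its cokernel already appears in \cite{IE}, in the study of the Hilbert scheme of points.

\begin{thmB}
Let $C$ have genus $g\ge11$ and $\Cliff(C)\ge3$, and let $c$ be the corank of its Wahl map. Let $W$ be any base point free canonical pencil and let $f:=f_{C,W}$.
\begin{enumerate}
\item[i)] The corank of $\mu_f$ is $g+c$.
\item[ii)] If $c=0$, every pair $(C',W')$ whose cubic is projectively equivalent to $f$ is isomorphic to $(C,W)$.
\item[iii)] In general there are a scheme $\mathcal X\subseteq\PP^{g-1+c}$ of dimension $c+1$ and a linear space $\Lambda\cong\PP^{g-3}$ disjoint from it, such that the pairs with cubic $f$ are exactly the smooth sections of $\mathcal X$ by spaces $\PP^{g-1}\supseteq\Lambda$, with the pencil cut by the hyperplanes through $\Lambda$. If $W$ is general, these pairs depend on $2c$ moduli.
\end{enumerate}
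\end{thmB}

The closest earlier result is in the recent preprint \cite{SAP}, where deformations of negative weight are used to recover a general curve of genus $g\ge12$ from a general hyperplane section. A hyperplane section determines the cubics of all the pencils containing it. Thus part ii) recovers the curve from less information, and it applies to every section of every curve with $g\ge11$, $\Cliff(C)\ge3$ and $c=0$. The scheme $\mathcal X$ is the universal extension of $C$, constructed in \cite{Wa2} and \cite{CDS}. What is new in part iii) is that it depends only on $f$.

To the third question we give an answer in the spirit of the Andreotti--Mayer approach to the Schottky problem. Let $\mathcal D_g$ be the locus of the cubics $f$ in $g-2$ variables which are not cones and for which $\mu_f$ has corank at least $g$.

\begin{thmC}
In the setting of Theorem B assume $c=0$. Then every cubic in a Zariski neighbourhood of $f$ in $\mathcal D_g$ is apolar to a smooth canonical curve.
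\end{thmC}

Theorems B and C follow from two facts about the square of the ideal of $C$. One is the vanishing conjectured by Wahl \cite{Wa2} and proved by Arbarello, Bruno and Sernesi \cite{ABS}. The other is the following complement to Petri's theorem.

\begin{thmD}
Let $I$ be the homogeneous ideal of a canonical curve $C$ with $\Cliff(C)\ge3$. Then every form of degree at least $4$ which is singular along $C$ belongs to $I^2$.
\end{thmD}

In Section 1 we write $f_{C,W}$ as a sum of residues and construct decompositions. Section 2 contains estimates for vector bundles on curves without short geodesics. We use them in Section 3, where we prove Theorem A by showing that any short decomposition singles out a divisor of $W$. In Section 4 we prove Theorem D, and in Section 5 we deduce Theorems B and C. The last two sections are independent of Sections 2 and 3.

\subsection*{Notation}
A curve is smooth, projective and connected. We set
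$$K:=K_C,\qquad H:=H^0(K),\qquad R:=\Sym H/I,\qquad n:=g-2,\qquad\gamma:=g-1,$$
and we denote points of $\PP^{g-1}$ by vectors of $H^*$. Given $W$, we set $V:=H/W$, $f:=f_{C,W}$ and $A:=R/WR=\Sym V/f^\perp$. The trilinear form $f(\cdot,\cdot,\cdot)$ identifies $A_2$ with $V^*$.

If $X\subseteq H$ is base point free, $M_X$ is the kernel of $X\otimes\OO_C\to K$. The \emph{slopes} $\mu_1\ge\dots\ge\mu_r$ of a vector bundle of rank $r$ are its Harder--Narasimhan slopes, repeated according to rank. The \emph{nullity} of a finite set of vectors is the dimension of the space of linear relations among them.

\section{Apolar cubics and canonical divisors}

Let $h_1,h_2$ be a basis of $W$, let $Z:=\dv(h_1)$ and let $B:=H^0(\OO_Z)$. The functional
$$\lambda(b):=\sum_{z\in Z}\Res_z\bigl(b\,h_2^2/h_1\bigr)$$
defines a perfect pairing $(b,b')\mapsto\lambda(bb')$ on $B$, because $h_2$ does not vanish at any point of $Z$.

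\begin{lemma}
Up to a scalar, $f(\eta)=\lambda\bigl((\eta/h_2)^3\bigr)$ for all $\eta\in H$.
\end{lemma}

\begin{proof}
The functional $s\mapsto\sum_{z\in Z}\Res_z(s/h_1h_2)$ on $H^0(K^3)$ is non--zero, since $H^0(K^3)\to H^0(K^3|_Z)$ is surjective. It kills $h_1H^0(K^2)$ trivially, and $h_2H^0(K^2)$ by the residue theorem. Hence it generates $A_3^*$.
\end{proof}

Let $\xi\in H^*$ satisfy $\xi(h_1)=0$ and $\xi(h_2)=1$. For $v\in V$ choose a lift $\eta\in\ker\xi$ and set $\tilde v:=\eta/h_2\in B$. This does not depend on the lift. If $Z'$ is a union of connected components of $Z$, with idempotent $1_{Z'}$, we set
$$f_{Z'}(v):=\lambda(1_{Z'}\tilde v^3).$$
Thus $f_Z=f$. For $z\in Z$ the linear form $\bar z\colon v\mapsto\tilde v(z)$ represents the projection of $z$ from $\xi$ to the space $\{h_1=h_2=0\}$. If $z$ is a reduced point of $Z$, then $f_z=c_z\bar z^3$ with $c_z:=\Res_z(h_2^2/h_1)\ne0$.

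\begin{definition}\label{standard}
Assume that $Z=Z_2+Z'$, where $Z_2$ has degree $2$ and $Z'$ is reduced and disjoint from $Z_2$. Assume also that $\xi$ lies on the line spanned by $Z_2$ and that $f_{Z_2}=0$. Then $f=\sum_{z\in Z'}c_z\bar z^3$ is called a \emph{standard decomposition}. It has $2g-4$ summands.
\end{definition}

The decompositions of \cite{IR} are those with $Z_2=2z$ and $\xi=z$. Recall that a general $W$ is a Lefschetz pencil: each of its divisors is reduced, except for at most one double point.

\begin{proposition}\label{exist}
If $C$ is not trigonal and $W$ is general, then $f$ has infinitely many standard decompositions.
\end{proposition}

\begin{proof}
Let $Z_2=z+z'$ consist of two reduced points of $Z$. The cubic $c_zu(z)^3+c_{z'}u(z')^3$ vanishes on three lines of $H^0(\OO_{Z_2})$. Choose one of them not containing $1$, and let $\ker\xi$ be its preimage under $\eta\mapsto\eta/h_2$. If $Z$ is reduced, we obtain a standard decomposition.

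Now make these choices for a divisor with a double point outside $Z_2$, and follow them continuously on the nearby reduced divisors. For the two points which come together, $c_z$ tends to infinity, while $\bar z$ has a non--zero limit because $C$ has no trisecant lines. The summands are unbounded, so there are infinitely many decompositions.
\end{proof}

\section{Curves of large systole}

The systole of $C$ is the length of the shortest closed geodesic of its hyperbolic metric. The next lemma uses the mean value argument familiar from the theory of limit multiplicities \cite{DW}.

\begin{lemma}\label{bergman}
For each $\eps>0$ there is $s>0$ such that, if $C$ has systole greater than $s$, every vector bundle $F$ on $C$ with slopes $\mu_i$ satisfies
\begin{equation}\label{h0}
h^0(F)\le\sum_i\max\{\mu_i-\gamma,0\}+\eps\gamma\rk F.
\end{equation}
\end{lemma}

\begin{proof}
By filtering $F$ we may assume that it is stable. By Riemann--Roch and Serre duality we may assume that its slope $\mu$ is at most $\gamma$.

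Each point of $C$ is the centre of an isometrically embedded disc $|z|<t:=\tanh(s/4)$, with area form $4(1-|z|^2)^{-2}dx\,dy$. By the Narasimhan--Seshadri theorem (see \cite{Do}), $F$ has a metric of constant central curvature. On the disc there is then a holomorphic frame in which
$$|\sigma|^2=(1-|z|^2)^{\mu/\gamma}\sum_i|\sigma_i|^2 .$$
Since $\mu/\gamma\le1$ and $|\sigma_i|^2$ is subharmonic, each $\sigma\in H^0(F)$ satisfies
$$\|\sigma\|_{L^2}^2\ge|\sigma_i(0)|^2\int_{|z|<t}\frac{4\,dx\,dy}{1-|z|^2}=4\pi\kappa\,|\sigma_i(0)|^2,\qquad\kappa:=-\log(1-t^2).$$
Hence the sum of $|\sigma|^2$ over an orthonormal basis of $H^0(F)$ is at most $\rk F/4\pi\kappa$ at every point. The area of $C$ is $4\pi\gamma$, so $h^0(F)\le\gamma\rk F/\kappa$. Finally $\kappa\to\infty$ as $s\to\infty$.
\end{proof}

Until the end of Section 3 we fix a sufficiently small absolute constant $\eps>0$, and we assume that $g$ is large with respect to $1/\eps$. The constants implied by $O(\cdot)$ depend neither on $\eps$ nor on $g$.

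We call $C$ \emph{admissible} if it satisfies \eqref{h0} and is Brill--Noether general. The latter means that the line bundles of given degree with $h^0=a$ and $h^1=b$ form a family of dimension at most $g-ab$, empty if this number is negative. In particular $C$ has no pencil of degree at most $g/2$. In the rest of this section $C$ is admissible.

\begin{lemma}\label{degree}
If $F$ is globally generated of rank $k$ and $H^0(F^*)=0$, then $\deg F\ge kg/(k+1)$.
\end{lemma}

\begin{proof}
The bundle $F$ is generated by $k+1$ general sections. The sequence $0\to F^*\to\OO_C^{k+1}\to\det F\to0$ gives $h^0(\det F)\ge k+1$, and the Brill--Noether inequality gives the claim.
\end{proof}

Notice that the hypotheses of Lemma \ref{degree} pass to quotient bundles.

\begin{proposition}\label{structure}
Let $W$ be general and let $W\subseteq X\subseteq H$ with $\dim X=5$. If $h^0(\bigwedge^2M_X\otimes K)\ge\gamma$, then some hyperplane of $X$ has a base divisor of degree at least $(1-3\eps)\gamma$.
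\end{proposition}

\begin{proof}
The bundle $E:=M_X^*$ has rank $4$ and determinant $K$, so $\bigwedge^2M_X\otimes K\cong\bigwedge^2E$. Let $a_1\gamma\ge\dots\ge a_4\gamma$ be the slopes of $E$. We have $\sum a_i=2$. Lemma \ref{degree}, applied to the last Harder--Narasimhan quotient, gives $a_4\ge1/5$. The slopes of $\bigwedge^2E$ are $(a_i+a_j)\gamma$, and
$$\sum_{i<j}\max\{a_i+a_j-1,0\}=a_1-a_4+|a_1+a_4-1|=\max\{2a_1-1,\,1-2a_4\}.$$
By \eqref{h0} this number is at least $1-6\eps$. Thus $a_1\ge1-3\eps$, and $a_2\le3/5+3\eps<a_1$. So $E$ has a line subbundle of degree $a_1\gamma$. The quotient $E'$ has rank $3$, and its degree $e$ satisfies
$$3g/4\le e\le(1+3\eps)\gamma.$$
The evaluation $X\otimes\OO_C\to K$ factors through $G:=(X\otimes\OO_C)/E'^*$, a bundle of rank $2$ and degree $e$.

Assume that there is a non--zero map $G\to\OO_C$. It is induced by a non--zero functional on $X$. The kernel of this functional maps to $K$ through the line bundle $\ker(G\to\OO_C)$, of degree $e$. Hence it has a base divisor of degree at least $2\gamma-e$, as required.

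It remains to show that the case $H^0(G^*)=0$ does not occur for general $W$. In that case Lemma \ref{degree} applies to all the quotients of $G$ and of $E'$, so
\begin{align*}
\mu_1(G)&\le\max\{e/2,\ e-g/2\}\le(1/2+3\eps)\gamma,\\
\mu_1(E')&\le\max\{e/3,\ (e-g/2)/2,\ e-2g/3\}\le(1/3+3\eps)\gamma.
\end{align*}
Thus all the slopes of $E'\otimes G$ are less than $\gamma$, and $h^0(E'\otimes G)\le6\eps\gamma$. This is the dimension of the tangent space to the Quot scheme at $\OO_C^5\to G$, so such quotients depend on at most $6\eps\gamma$ parameters. The map $G\to K$ varies in a space of dimension $h^0(G)-e+2\gamma\le2\eps\gamma+5g/4$, and $W\subseteq X$ depends on $6$ parameters. The total is less than $2g-4$, the dimension of the Grassmannian of pencils.
\end{proof}

We say that $\eta\in H$ is \emph{close to} $h_1$ if it vanishes on a subdivisor of $\dv(h_1)$ of degree at least $(1-3\eps)\gamma$.

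\begin{lemma}\label{pencil}
Let $W$ be general. For every basis $h_1,h_2$ of $W$, with $Z=\dv(h_1)$, the following assertions hold.
\begin{enumerate}
\item[i)] If $Z=D+D'$ with $D,D'\ge0$ and $h^0(K-D)\ge2$, then $h^0(K-D')\le2$ and $\deg D\le n+1$.
\item[ii)] If $\eta,\eta'$ are close to $h_1$ and $\eta\eta'\in W\cdot H\subseteq H^0(K^2)$, then $\eta\eta'$ vanishes on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The canonical divisors $D+D'$ with $h^0(K-D)=a$ and $h^0(K-D')=b$ form a family of dimension at most
$$g-ab+(a-1)+(b-1)=g-1-(a-1)(b-1).$$
If $a\ge2$ and $b\ge3$, a general line of $|K|$ misses it. Since $\deg D=g-1+b-a$, assertion i) follows.

Let $W$ satisfy i) but not ii). Then $\eta\eta'=h_1u'+h_2u$ with $u\notin\C h_1$. As $h_2$ is invertible along $Z$, also $u$ is close to $h_1$. By \eqref{h0}, the forms close to a given $h_1$ lie in finitely many vector spaces of dimension at most $4\eps\gamma$. Once $h_1,\eta,\eta',u$ are given, $h_2$ is determined modulo the space of forms $y$ such that $yu$ vanishes on $Z$. That space has dimension at most $2$, by i) with $D=\gcd(Z,\dv u)$. Hence these pencils depend on at most $g+12\eps\gamma+2<2g-4$ parameters.
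\end{proof}

\section{Curves with maximal apolarity}

In this section we prove Theorem A. Let $C$ be admissible and $W$ general, and fix a shortest decomposition
$$f=\sum_{\ell\in\Gamma}\ell^3 .$$
By Proposition \ref{exist} the set $\Gamma\subseteq V^*$ has $d\le2n$ elements. They are pairwise non--proportional and they span $V^*$. A \emph{$\Gamma$--subspace} of $V$ is the annihilator of a subset of $\Gamma$. A \emph{$\Gamma$--vector} is a generator of a $\Gamma$--subspace of dimension $1$.

We first attach to $\Gamma$ a divisor of $W$ and a centre of projection. The rank estimate in the proof is that of Strassen's equations (see \cite{St} and \cite{LO}).

\begin{lemma}\label{centre}
There are $h_1,h_2,\xi$ as in Section 1 such that, for each $\Gamma$--subspace $N$ with $\dim N\le3$, the elements $\tilde v$, $v\in N$, vanish on a common subdivisor of $Z$ of degree at least $(1-3\eps)\gamma$.
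\end{lemma}

\begin{proof}
Denote by $X_N\subseteq H$ the preimage of $N$. If $N$ is a $\Gamma$--subspace of dimension $2$ or $3$, call a non--zero functional on $X_N$ \emph{good} if its kernel has a base divisor of degree at least $(1-3\eps)\gamma$.

Let $\dim N=3$. The Koszul differential $\delta\colon\bigwedge^2N\otimes A_1\to N\otimes A_2$ is
$$a\wedge b\otimes v\longmapsto b\otimes f(a,v,\cdot)-a\otimes f(b,v,\cdot),$$
so it depends linearly on $f$. A summand $\ell^3$ contributes a map of rank at most $2$, which is zero if $\ell|_N=0$. At least $n-3$ elements of $\Gamma$ vanish on $N$, so $\dim\ker\delta\ge3n-2(n+3)=n-6$. A basis of $W$ is a regular sequence in $R$, hence the Koszul complexes $\bigwedge^\bullet X_N\otimes R$ and $\bigwedge^\bullet N\otimes A$ have the same homology. It follows that
$$h^0\bigl(\textstyle\bigwedge^2M_{X_N}\otimes K\bigr)-10=\dim\ker\delta-1\ge n-7.$$
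By Proposition \ref{structure} there is a good functional on $X_N$.

A good functional does not vanish on $W$, so it restricts to a good functional for each $\Gamma$--plane contained in $N$. Moreover good functionals are unique up to scalars. Indeed two distinct kernels would span $X_N$, so their base divisors would be disjoint. Their intersection has dimension at least $2$, and would give a pencil of degree at most $6\eps\gamma$ on $C$.

Take a basis $\ell_1,\dots,\ell_n$ of $V^*$ contained in $\Gamma$, with dual basis $e_1,\dots,e_n$. The good functionals for $\langle e_i,e_j\rangle$ and $\langle e_i,e_k\rangle$ are restrictions of the one for $\langle e_i,e_j,e_k\rangle$. Thus all these functionals can be normalized so as to agree on $W$, and they then glue to a functional $\xi$ on $H$.

If we replace $\ell_1$ by another element of $\Gamma$ so as to get a new basis, the planes $\langle e_1,e_i\rangle$ do not change. Their preimages contain $W$ and span $H$, so $\xi$ does not change, up to a scalar. Any two bases in $\Gamma$ are connected by such exchanges. Hence $\xi$ restricts to a good functional on $X_N$ for every $\Gamma$--subspace $N$ of dimension $3$, and every smaller $\Gamma$--subspace is contained in such an $N$.

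Choose $h_1,h_2\in W$ with $\xi(h_1)=0$ and $\xi(h_2)=1$. The base divisors are contained in $Z$ because $h_1\in\ker\xi$.
\end{proof}

From now on we use this choice of $h_1,h_2,\xi$. We next show that $\Gamma$ is not far from being in general linear position.

\begin{lemma}\label{nullity}
We have $d\ge2n-2$, and each subset of $\Gamma$ which does not span $V^*$ has nullity at most $2$.
\end{lemma}

\begin{proof}
Let $v$ be a $\Gamma$--vector, and assume that at most $n-2$ elements of $\Gamma$ are non--zero on $v$. These elements vanish on two independent $\Gamma$--vectors $v',v''$, whence $vv'=vv''=0$ in $A_2$. The lifts $\eta,\eta',\eta''\in\ker\xi$ are close to $h_1$ by Lemma \ref{centre}. So $\eta\eta'$ and $\eta\eta''$ vanish on $Z$, by Lemma \ref{pencil} ii). If $D:=\gcd(Z,\dv\eta)$, then $h_1,\eta$ vanish on $D$ and $h_1,\eta',\eta''$ vanish on $Z-D$. This contradicts Lemma \ref{pencil} i).

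Thus each hyperplane spanned by elements of $\Gamma$ misses at least $n-1$ of them, and therefore contains at most $n+1$. Both assertions follow.
\end{proof}

Any four points of $C$ are linearly independent. Hence, after discarding at most three points of $Z$, the remaining points $z$ are reduced and the forms $\bar z$ are non--zero and pairwise non--proportional. We call a remaining point \emph{matched} if $\bar z$ is proportional to an element of $\Gamma$, and \emph{unmatched} otherwise.

\begin{lemma}\label{matched}
The number of unmatched points is $O(\eps g)$.
\end{lemma}

\begin{proof}
Let $T\subseteq\Gamma$ have $n-31$ elements. By Lemma \ref{nullity} its annihilator is spanned by vectors $e_1,\dots,e_r$, $r\le33$, of the dual of a basis contained in $\Gamma$. By Lemma \ref{pencil} i), $\tilde e_1$ vanishes at no more than $n+1$ points of $Z$. By Lemma \ref{centre}, each $\tilde e_i$ vanishes at $n-O(\eps g)$ of these points. Therefore
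\begin{equation}\label{count}
\#\{z\in Z:\ \bar z\in\langle T\rangle\}\ge n-O(\eps g).
\end{equation}
We will compare this with the average over $T$.

By removing at most two elements from $\Gamma$ we obtain a set $\Gamma'$ whose subsets of size at most $(n-1)/3$ are independent. Indeed, as long as there is a relation with support of this size, remove an element of its support. Three steps would give three independent relations among at most $n-1$ elements, against Lemma \ref{nullity}.

Choose $T\subseteq\Gamma'$ uniformly at random. Since $\#\Gamma'\ge2n-4$, a given element lies in $T$ with probability at most $1/2$, and a given pair with probability at most $1/4$.

Let $z$ be unmatched. Call an expression of $\bar z$ as a linear combination of $\Gamma'$ \emph{short} if its support has size at most $(n-1)/6$, and \emph{long} otherwise. There is at most one short expression, and it involves at least two elements. So $T$ supports a short expression with probability at most $1/4$.

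To deal with long expressions, generate $T$ from a random subset of size $n-1$ by deleting $30$ random elements one at a time. The expressions supported on the initial subset form an affine space of dimension at most $2$, possibly empty. Whenever the current subset supports a long expression, fix one. With conditional probability at least $1/6$ the next deleted element is in its support, and then the affine space becomes strictly smaller. If $T$ still supports a long expression, this has happened at most twice in $30$ steps. The probability of that is at most
$$\sum_{i=0}^2\binom{30}{i}\Bigl(\frac16\Bigr)^i\Bigl(\frac56\Bigr)^{30-i}<\frac18 .$$
Thus $\bar z\in\langle T\rangle$ with probability at most $3/8$.

As for the matched points, $\langle T\rangle$ contains at most two elements of $\Gamma\setminus T$, by Lemma \ref{nullity}. So, if there are $b$ unmatched points, the average of the left side of \eqref{count} is at most
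$$\tfrac12(2n+2-b)+\tfrac38b+O(1)=n-\tfrac18b+O(1).$$
Hence $b=O(\eps g)$.
\end{proof}

\begin{lemma}\label{cluster}
There are a union $Z_0$ of connected components of $Z$, of degree $O(\eps g)$, and a subset $\Gamma_0\subseteq\Gamma$ with the following property. The divisor $Z-Z_0$ is reduced, and the cubes $f_z$, $z\in Z-Z_0$, coincide one by one with the cubes $\ell^3$, $\ell\in\Gamma\setminus\Gamma_0$.
\end{lemma}

\begin{proof}
Let $Z_1$ be the part of $Z$ supported at the discarded and the unmatched points. Subtracting from $f$ the cubes $f_z$ of the matched points, we get
$$f_{Z_1}=\sum_{\ell\in\Gamma}a_\ell\,\ell^3,$$
where $a_\ell=0$ exactly when $\ell^3=f_z$ for a matched $z$. Let $\Gamma_0:=\{\ell:a_\ell\ne0\}$, and let $Z_0$ consist of $Z_1$ and of the points matched with elements of $\Gamma_0$. It suffices to prove that $\#\Gamma_0=O(\eps g)$.

Set $k:=\min\{\#\Gamma_0,n\}$. Choose $T\subseteq\Gamma$ of size $n-3$ whose complement contains $k$ elements of $\Gamma_0$, and let $v$ be general in the annihilator of $T$. By Lemma \ref{nullity}, at most two elements of $\Gamma\setminus T$ vanish on $v$. So the quadric
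$$f_{Z_1}(v,\cdot,\cdot)=\sum a_\ell\,\ell(v)\,\ell^2$$
has between $k-2$ and $n+3$ non--zero terms. The forms which occur have nullity at most $6$, again by Lemma \ref{nullity}. The quadric is thus the pull--back of a non--degenerate diagonal form to a subspace of codimension at most $6$, and its rank is at least $k-14$. On the other hand its rank is at most $\deg Z_1$, which is $O(\eps g)$ by Lemma \ref{matched}. Hence $k<n$ and $\#\Gamma_0=k=O(\eps g)$.
\end{proof}

The divisor $Z_0$ is small enough to be linearly independent, and this allows an exact count.

\begin{theorem}\label{rank}
If $C$ is admissible and $W$ is general, then $f_{C,W}$ has Waring rank $2g-4$ and all its shortest decompositions are standard.
\end{theorem}

\begin{proof}
Let $m:=\deg Z_0$ and $B_0:=H^0(\OO_{Z_0})$. By Lemma \ref{cluster},
$$f_{Z_0}=\sum_{\ell\in\Gamma_0}\ell^3,\qquad\#\Gamma_0=m-2-(2n-d).$$
Since $\eps$ is small we have $m\le g/2$, so $H\to B_0$ is surjective. The image $Y$ of $\ker\xi$ has codimension at most $1$, and $f_{Z_0}$ is the pull--back to $V$ of the cubic $\lambda(y^3)$ on $Y$. Let
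$$U:=\{u\in Y:\ \lambda(uy^2)=0\text{ for all }y\in Y\}$$
be the vertex of this cubic. Its codimension in $Y$ is at most $\#\Gamma_0$, whence
\begin{equation}\label{vertex}
\dim U\ge1+(2n-d).
\end{equation}
In particular $U\ne0$, so $Y\ne B_0$. Thus $\xi$ descends to a functional on $B_0$ with kernel $Y$.

The ring $B_0$ is a product of copies of $\C$ and of at most one copy of $\C[t]/(t^2)$. Hence a general $u\in U$ satisfies $U\subseteq uB_0$. The quadratic form $\lambda(uy^2)$ on $B_0$ is divisible by $\xi$, and its radical is the annihilator of $u$. This annihilator therefore defines a subscheme $Z_u$ of degree $1$ or $2$, and $\xi$ factors through $H^0(\OO_{Z_u})$. Recalling that $\xi(u)=0$, we have three cases.
\begin{enumerate}
\item[a)] $Z_u=z$. Then $u(z)=0$, so $z$ is the double point of $Z$. Set $Z_2:=2z$.
\item[b)] $Z_u=2z$. Set $Z_2:=2z$.
\item[c)] $Z_u=z+z'$ with $z\ne z'$. The quadratic form is $\alpha y(z)^2+\beta y(z')^2$ with $\alpha\beta\ne0$, so $\xi$ involves both $y(z)$ and $y(z')$. If $z$ were double in $Z$, then $u(z)=0$, hence $u(z')=0$, and $z'$ would be double too. So both points are reduced in $Z$. Set $Z_2:=z+z'$.
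\end{enumerate}
In all cases $B_0=B_2\times B'$ with $B_2=H^0(\OO_{Z_2})$, the functional $\xi$ factors through $B_2$, and $U\subseteq B_2\cap\ker\xi$. Thus $\dim U=1$, and \eqref{vertex} gives $d=2n$.

Moreover $Y=\C u\oplus B'$ and $\lambda(u^3)=0$, so $f_{Z_2}=0$. The cubic $\lambda(y^3)$ on $B'$ is not a cone, and it is a sum of $m-2=\dim B'$ cubes. So $\Gamma_0$ is a basis of $B'^*$, and the Hessian of this cubic is proportional to $\prod_{\ell\in\Gamma_0}\ell$. The Hessian is also proportional to the determinant of multiplication by $y$, that is to $\prod_{z\in Z_0-Z_2}y(z)$, with multiplicities. Therefore $Z_0-Z_2$ is reduced and the elements of $\Gamma_0$ are proportional to the corresponding forms $\bar z$. Comparing coefficients, we conclude that the decomposition is standard.
\end{proof}

\begin{proof}[Proof of Theorem A]
Mirzakhani and Petri \cite{MP} proved that, for fixed $s$, the Weil--Petersson probability that a curve has systole greater than $s$ has a positive limit as $g\to\infty$. So for all large $g$ such curves form a non--empty open subset of $\mathcal M_g$ in the classical topology. By Lemma \ref{bergman} and the Brill--Noether theorem, admissible curves are Zariski dense.

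The conclusion of Theorem \ref{rank} is a constructible condition on the irreducible space of pairs $(C,W)$. It holds on a dense subset, hence for the general pair. Proposition \ref{exist} completes the proof.
\end{proof}

\section{The square of the ideal of a canonical curve}

In this section we assume only that $\Cliff(C)\ge3$, so that $n\ge5$, and we prove Theorem D. We use two known results.
\begin{itemize}
\item The ideal $I$ is generated by $I_2$, and the relations among the quadrics are generated by the space $\Syz\subseteq H\otimes I_2$ of linear ones (\cite{Vo}, \cite{Sch}).
\item A very ample line bundle $L$ with $\deg L\ge2g+1-2h^1(L)-\Cliff(C)$ is normally generated (\cite{GL}). This applies to $K(-p-q)$ for all $p,q\in C$.
\end{itemize}
The first one gives
$$\dim\Syz=\frac{(g-1)(g-3)(g-5)}3=2\binom n3-n+1$$
and an exact sequence of vector bundles
\begin{equation}\label{M}
0\longrightarrow M\longrightarrow\Syz\otimes\OO_C\longrightarrow I_2\otimes K\longrightarrow N_C^*\otimes K^3\longrightarrow0,
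\end{equation}
where $N_C$ is the normal bundle. The fibre $M_p$ consists of the syzygies $\sigma=\sum l_i\otimes q_i$ such that $\sigma(p):=\sum l_i(p)q_i$ is zero. The main step is to compute $H^0(M^*)$.

We recall Petri's basis of $I_2$ (see \cite{SD}). Let $p_1,\dots,p_n$ be general points of $C$. The pencil $P:=H^0(K-\sum p_i)$ has base divisor $\sum p_i$. Choose $x_i\in H$ with $x_i(p_j)=\delta_{ij}$, and $0\ne\alpha_i\in P$ vanishing doubly at $p_i$. Then $I_2$ has a basis of quadrics $Q_{ij}=Q_{ji}$, $i\ne j$, with $Q_{ij}\equiv x_ix_j$ modulo $(P)$. If $\partial_k$ is the derivative in the direction $p_k$, we have
$$\partial_iQ_{ij}\in x_j+P,\qquad\partial_kQ_{ij}=\rho_{ijk}\alpha_k\quad(k\ne i,j)$$
for suitable scalars $\rho_{ijk}$.

\begin{lemma}\label{rho}
For distinct indices we have $\rho_{ijk}\ne0$ and $\rho_{jak}\rho_{jbr}\ne\rho_{jbk}\rho_{jar}$.
\end{lemma}

\begin{proof}
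A quadric $\sum c_{ij}Q_{ij}$ is singular at $p_k$ if and only if all $c_{ik}$ vanish and $\sum c_{ij}\rho_{ijk}=0$. By normal generation of $K(-p_k-p_r)$, the quadrics of $I_2$ singular at $p_k$ and $p_r$ form a space of dimension $\binom{n+1}2-(3n-1)=\binom{n-2}2-2$. So the vectors $(\rho_{ijk})$ and $(\rho_{ijr})$, indexed by the pairs $\{i,j\}$ disjoint from $\{k,r\}$, are independent.

The inequalities in the statement are open conditions on $(p_1,\dots,p_n)$, and those of each kind are permuted transitively by reordering the points. So those of each kind either all hold or all fail. If they all failed, the two vectors would be zero or proportional.
\end{proof}

Let $\mathcal G$ be the bipartite graph whose vertices are the indices $1,\dots,n$ and the unordered triples of distinct indices, each triple being joined to its three elements.

\begin{lemma}\label{graph}
After rescaling the $\alpha_k$, the $\rho_{ijk}$ are symmetric in $i,j,k$, and $\Syz$ is identified with the space of cycles $H_1(\mathcal G,\C)$. The subspace $M_{p_r}$ consists of the cycles avoiding the vertex $r$.
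\end{lemma}

\begin{proof}
Write a syzygy as $\sigma\equiv\sum c_{k;ij}\,x_k\otimes Q_{ij}$ modulo $P\otimes I_2$. The coefficients determine $\sigma$, since $I_2$ contains no reducible quadric. Reducing modulo $(P)$ we find that only distinct $i,j,k$ occur, and that
$$c_{i;jk}+c_{j;ik}+c_{k;ij}=0.$$
Applying $\partial_k^2$ to the relation we find
$$\sum_{\{i,j\}}c_{k;ij}\,\rho_{ijk}=0\qquad(k=1,\dots,n).$$
In view of $\dim\Syz$, these $n$ conditions are dependent modulo the previous ones. If $(t_k)$ is a dependence, then $t_k\rho_{ijk}$ is symmetric, so no $t_k$ vanishes. This gives the rescaling.

Now put the weight $c_{k;ij}\rho_{ijk}$ on the edge from $k$ to $\{i,j,k\}$. The two sets of conditions say that the result is a cycle. The resulting injection is bijective, since $\dim H_1(\mathcal G,\C)=2\binom n3-n+1$. Finally $\sigma(p_r)=\sum c_{r;ij}Q_{ij}$.
\end{proof}

A \emph{square on $\{j,k\}$} is a cycle through the four vertices $j$, $\{j,k,a\}$, $k$, $\{j,k,b\}$. As a syzygy it is
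\begin{equation}\label{square}
\sigma\equiv x_j\otimes\Bigl(\frac{Q_{ka}}{\rho_{jka}}-\frac{Q_{kb}}{\rho_{jkb}}\Bigr)-x_k\otimes\Bigl(\frac{Q_{ja}}{\rho_{jka}}-\frac{Q_{jb}}{\rho_{jkb}}\Bigr)\pmod{P\otimes I_2}.
\end{equation}
The cycles avoiding a given set of index vertices are spanned by the squares avoiding it. Indeed, let a closed path visit three distinct indices $i,j,k$ consecutively. By adding squares on $\{i,j\}$ and $\{j,k\}$ we can make both intermediate vertices equal to $\{i,j,k\}$, and then $j$ drops out.

\begin{lemma}\label{residue}
Let $y\in H^0(M^*)$ and let $\sigma$ be a square on $\{j,k\}$. Then $y_{p_r}(\sigma)$ does not depend on $r\notin\{j,k\}$.
\end{lemma}

\begin{proof}
Let $z_1,z_2$ be a basis of $P$, and let $z_3:=x_j$, $z_4:=x_k$. These four forms have base divisor $\Delta:=\sum_{r\ne j,k}p_r$, and $\sigma=\sum z_i\otimes q_i$ with $q_3,q_4$ given by \eqref{square}.

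By exactness of the Koszul complex, $q=mz$ for a skew $4\times4$ matrix $m$ of linear forms. Let $m'$ be its Pfaffian adjoint, so that $mm'=m'm=\Pf(m)$. From $m'q=\Pf(m)z$ we get $\Pf(m)\in I_2$ and four further syzygies
$$\sigma_i:=\sum_lm'_{il}\otimes q_l-z_i\otimes\Pf(m).$$
On $C$ the equation $mz=0$ reads $z_im'_{lh}+z_lm'_{hi}+z_hm'_{il}=0$.

Let $Q=\sum u_iz_i$ be a quadric of $I_2$ in the ideal $(z_1,\dots,z_4)$. Multiplying the last identity by $u_i$ and summing, we find $\omega\in H^0(K(\Delta))$ such that
$$\sum_iu_im'_{il}=\omega z_l\quad\text{on }C\qquad(l=1,\dots,4).$$
Then $\sum u_i\sigma_i-\omega\sigma$ is a section of $M\otimes K(\Delta)$. Pairing it with $y$ we obtain a meromorphic differential. The residue theorem, applied to this differential and to $\omega$, gives
\begin{equation}\label{res}
\sum_{r\ne j,k}\Res_{p_r}(\omega)\,y_{p_r}(\sigma)=0,\qquad\sum_{r\ne j,k}\Res_{p_r}(\omega)=0.
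\end{equation}

We now locate the poles of $\omega$. There is a pole at $p_r$ if and only if $u(p_r)m'(p_r)\ne0$. In the basis $z_i$, the vector $u(p_r)$ is $\partial_rQ$ and the rows of $m(p_r)$ are the $\partial_rq_i$. If $m(p_r)\ne0$, it has rank $2$ and its rows span the left kernel of $m'(p_r)$. In that case
$$\omega\text{ has a pole at }p_r\iff\partial_rQ\notin\Pi_r:=\langle\partial_rq_1,\dots,\partial_rq_4\rangle .$$

Let $r\notin\{j,k,a,b\}$. By Lemma \ref{rho}, $\partial_rq_4$ is a non--zero multiple of $\alpha_r$. So, as a bivector, $m(p_r)=\alpha_r\wedge w$, where $w$ has non--zero $x_k$--coordinate. Thus $\Pi_r=\langle\alpha_r,w\rangle$ contains $\alpha_r$ and does not meet $x_j+P$.

At $p_a$ the forms $\partial_aq_3,\partial_aq_4$ are independent modulo $P$, so $\Pi_a\cap P=0$. Since $\partial_aq_4$ is a combination of $\partial_aQ_{ja}$ and $\alpha_a$ with non--zero coefficients, we get $\partial_aQ_{ja}\notin\Pi_a$.

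Take $Q=Q_{ja}$. Then $\omega$ has a pole at $p_a$ and none outside $p_a,p_b$, so \eqref{res} gives $y_{p_a}(\sigma)=y_{p_b}(\sigma)$. Next take $Q=Q_{jr}$ with $r\notin\{j,k,a,b\}$. Then $\omega$ has a pole at $p_r$ and none outside $p_a,p_b,p_r$, so $y_{p_r}(\sigma)$ has the same value.
\end{proof}

\begin{proposition}\label{sections}
The map $\Syz^*\to H^0(M^*)$ is surjective, and $H^0(M^*\otimes K^{-i})=0$ for $i\ge1$.
\end{proposition}

\begin{proof}
A square on a pair other than $\{1,2\}$ lies in $M_{p_1}$ or in $M_{p_2}$. The square on $\{1,2\}$ through $\{1,2,a\}$ and $\{1,2,b\}$ is split into two cycles by the path
$$\{1,2,a\},\quad a,\quad\{1,a,b\},\quad b,\quad\{1,2,b\}.$$
One of them avoids $1$, the other avoids $2$, and both avoid every $s\notin\{1,2,a,b\}$. In particular $\Syz=M_{p_1}+M_{p_2}$.

Let $y\in H^0(M^*)$. By Lemma \ref{residue}, $y_{p_r}$ and $y_{p_s}$ agree on $M_{p_r}\cap M_{p_s}$ for all $r,s$. So there is a unique $\bar y\in\Syz^*$ extending $y_{p_1}$ and $y_{p_2}$.

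We claim that $y_{p_r}(\sigma)=\bar y(\sigma)$ for each square $\sigma$ avoiding $r$. This is clear if $\sigma$ avoids $1$ or $2$. If $\sigma$ is on $\{1,2\}$, choose $s$ as above, which is possible since $n\ge5$. The splitting gives $y_{p_s}(\sigma)=\bar y(\sigma)$, and Lemma \ref{residue} gives $y_{p_r}(\sigma)=y_{p_s}(\sigma)$.

Thus $y-\bar y$ vanishes at $p_3$. But $\bar y$ depends only on $p_1,p_2$, while $p_3$ is general. Hence $y=\bar y$.

In particular a section of $M^*$ vanishing at $p_1$ and $p_2$ is zero. Multiplying by a non--zero section of $K^i(-p_1-p_2)$, we obtain the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $k\ge4$. By Proposition \ref{sections} and Serre duality, the map $H^1(M\otimes K^{k-3})\to\Syz\otimes H^1(K^{k-3})$ is injective. By \eqref{M}, the sequence
$$\Syz\otimes R_{k-3}\longrightarrow I_2\otimes R_{k-2}\longrightarrow H^0(N_C^*\otimes K^k)$$
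is then exact. The cokernel of its first map is $(I/I^2)_k$, which therefore injects into $H^0(N_C^*\otimes K^k)$. This is the statement.
\end{proof}

\section{Curves with the same apolar cubic}

In this section we prove Theorems B and C. We assume that $\Cliff(C)\ge3$ and that the ideal sheaf $\mathcal I$ of $C$ satisfies
\begin{equation}\label{wahl}
H^1(\PP^{g-1},\mathcal I^2(k))=0\qquad\text{for all }k\ge3.
\end{equation}
By \cite{ABS}, condition \eqref{wahl} holds for every curve with $\Cliff(C)\ge3$ and $g\ge11$. By \cite{Wa2}, it also holds for the general curve of genus $10$. We recall from \cite{Wa1} and \cite{Wa2} that $\Hom(I,R)_{-1}=H^0(N_C\otimes K^{-1})$ contains the space $H^*$ of partial derivatives with codimension $c$.

For a graded $R$--module $F$ set $E^i(F):=\Ext^i_R(I/I^2,F)$. If $F$ is torsion free, $E^1(F)$ is the obstruction module $T^2(R,F)$, because $R$ is a generically smooth domain. We refer to \cite{Ha} for the deformation theory used below.

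\begin{lemma}\label{ext}
We have $E^1(R)_j=0$ for $j\le-2$, and $E^2(R)_j=0$ for $j\le-3$.
\end{lemma}

\begin{proof}
The ring $R$ is Gorenstein of dimension $2$, with canonical module $R(1)$. By local duality, $E^i(R)_j$ is dual to $H^{2-i}_{\mathfrak m}(I/I^2)_{1-j}$. In degree $k$, the modules $H^0_{\mathfrak m}$ and $H^1_{\mathfrak m}$ are the kernel and the cokernel of $(I/I^2)_k\to H^0(N_C^*\otimes K^k)$. The kernel vanishes for $k\ge4$ by Theorem D. The cokernel is $H^1(\mathcal I^2(k))$.
\end{proof}

Let $W$ be any base point free canonical pencil. Set $J:=f^\perp\cong I/WI$, so that $\Hom(J,A)=E^0(A)$.

\begin{proposition}\label{tangent}
We have $\Hom(J,A)_j=0$ for $j\le-2$, and the restriction $\Hom(I,R)_{-1}\to\Hom(J,A)_{-1}$ is an isomorphism.
\end{proposition}

\begin{proof}
Like $I$, the ideal $J$ is generated by quadrics with linear relations. So there are no non--zero homomorphisms of degree less than $-2$, and one of degree $-2$ lifts to a homomorphism $\varphi\colon J\to\Sym V$. The identity $q\varphi(q')=q'\varphi(q)$, for independent quadrics $q,q'$, forces $\varphi=0$. In the same way $E^0(R)_{-2}=0$.

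The resolution $0\to R(-2)\to R(-1)^2\to WR\to0$ gives exact sequences
$$E^i(R)_{-2}^{\oplus2}\longrightarrow E^i(WR)_{-1}\longrightarrow E^{i+1}(R)_{-3}.$$
By Lemma \ref{ext}, $E^0(WR)_{-1}=E^1(WR)_{-1}=0$. We conclude by using $0\to WR\to R\to A\to0$.
\end{proof}

Let $\Pi$ be a finite--dimensional vector space placed in degree $1$. A \emph{lift of $A$ over $\Pi$} is a graded quotient $R'$ of $\Sym(V\oplus\Pi)$, flat over $\Sym\Pi$, with $R'/\Pi R'=A$. Its reduction modulo $(\Pi)^2$ defines a Kodaira--Spencer map
$$\Pi^*\longrightarrow T_A:=\Hom(J,A)_{-1}/V^*.$$
By Proposition \ref{tangent}, $\dim T_A=c+2$. After a choice of splitting $H=V\oplus W$, the ring $R$ is a lift over $W$, and its Kodaira--Spencer map is the inclusion of $H^*/V^*$.

\begin{lemma}\label{unique}
Two lifts over $\Pi$ with the same Kodaira--Spencer map are isomorphic as graded $\Sym\Pi$--algebras.
\end{lemma}

\begin{proof}
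After a substitution $v\mapsto v+\pi(v)$, with $\pi\colon V\to\Pi$ linear, the two ideals agree modulo $(\Pi)^2$. If they agree modulo $(\Pi)^j$ for some $j\ge2$, their difference modulo $(\Pi)^{j+1}$ lies in $\Hom(J,A)_{-j}\otimes\Sym^j\Pi=0$. Being homogeneous, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $A$ is Gorenstein with socle in degree $3$, the space $\Hom(J,A)_{-1}$ is dual to $(J/J^2)_4$, which is the cokernel of $\mu_f$. So i) follows from Proposition \ref{tangent}.

We construct $\mathcal X$ as in \cite{Wa2} and \cite{CDS}. A complement $\Pi_0^*$ of $H^*$ in $\Hom(I,R)_{-1}$ defines a graded first order deformation of $R$. It extends to a flat graded algebra $\widetilde R$ over $\Sym\Pi_0$, because the obstructions lie in $E^1(R)_{-j}\otimes\Sym^j\Pi_0=0$, $j\ge2$. Then $\widetilde R$ is a lift of $A$ over $\Pi:=W\oplus\Pi_0$, and its Kodaira--Spencer map is bijective. Let $\mathcal X:=\Proj\widetilde R$, and let $\Lambda$ be the zero locus of $\Pi$.

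Let $(C',W')$ be a pair with cubic $f$. The canonical ring $R'$ of $C'$ is a lift of $A$ over $W'$. By Lemma \ref{unique}, it is the pull--back of $\widetilde R$ along a linear map $W'^*\to T_A=\Pi^*$. This map is injective, since $C'$ is not a cone. So $C'$ is the section of $\mathcal X$ by a space $\PP^{g-1}\supseteq\Lambda$, and $W'$ is cut by the hyperplanes through $\Lambda$.

Conversely, the coordinate ring of such a section is Gorenstein of dimension $2$, with Artinian reduction $A$. If the section is smooth, it is therefore a canonical curve with cubic $f$. This proves the first assertion of iii), and ii) is the case $c=0$.

Two planes of $T_A$ give isomorphic pairs only if they are equivalent under a graded automorphism of $A$. The planes form a Grassmannian of dimension $2c$, and a smooth cubic has finitely many projective automorphisms. So it suffices to show that $f$ is smooth for general $W$, that is, that $J_2$ contains no non--zero square. For the pencil $P$ of Section 4, the map $I_2\to\Sym^2(H/P)$ is injective and its image $\langle x_ix_j\rangle_{i\ne j}$ contains no non--zero square. This property is open on the Grassmannian of pencils.
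\end{proof}

\begin{proof}[Proof of Theorem C]
The cubics apolar to smooth canonical curves form a constructible set. So it suffices to take an arc $f_t$ in $\mathcal D_g$, defined over $O:=\C[[t]]$ and with $f_0=f$, and to show that its generic point lies in this set.

The apolar algebra $A_t=(O\otimes\Sym V)/J_t$ is free over $O$. The module $(J_t/J_t^2)_4$ has rank at least $g$ and its closed fibre has dimension $g$, so it is free. Its dual is $\Hom(J_t,A_t)_{-1}$, which therefore surjects onto $\Hom(J,A)_{-1}$. Lifting the two homomorphisms which define $R/W^2R$, we obtain a flat graded algebra $\mathcal A$ over $O[W]/(W)^2$ with
$$\mathcal A/W\mathcal A=A_t,\qquad\mathcal A/t\mathcal A=R/W^2R .$$

Let $O_m:=O/(t^{m+1})$. We construct compatible flat graded algebras $\mathcal R_m$ over $O_m[W]$, with $\mathcal R_0=R$ and $\mathcal R_m/W^2\mathcal R_m=\mathcal A/t^{m+1}\mathcal A$. Given $\mathcal R_m$, it glues with $\mathcal A/t^{m+2}\mathcal A$ to a flat algebra over $O_{m+1}[W]/t^{m+1}(W)^2$. The obstruction to extending this algebra over $O_{m+1}[W]$ lies in $E^1(W^2R)_0$. The resolution $0\to R(-3)^2\to R(-2)^3\to W^2R\to0$ gives an exact sequence
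$$E^1(R)_{-2}^{\oplus3}\longrightarrow E^1(W^2R)_0\longrightarrow E^2(R)_{-3}^{\oplus2},$$
so the obstruction vanishes by Lemma \ref{ext}.

Passing to the limit in each degree, we obtain a flat family of curves over $O$ with closed fibre $C$. Its generic fibre is smooth and has Artinian reduction $A_t\otimes\C((t))$. It is thus a canonical curve with cubic $f_t$.
\end{proof}

\begin{corollary}
The general pair $(C,W)$ of genus $g\ge3$ is determined by its cubic if and only if $g=10$ or $g\ge12$. In these cases the cubics apolar to general canonical curves are dense in an irreducible component of $\mathcal D_g$, which has dimension $5g-7$ modulo projective equivalence.
\end{corollary}

\begin{proof}
The pairs depend on $(3g-3)+(2g-4)=5g-7$ moduli. For $g=10$ and $g\ge12$ the Wahl map of the general curve is surjective by \cite{CHM}, and the two proofs above apply. For $g\le9$, cubics in $g-2$ variables have fewer than $5g-7$ moduli. For $g=11$ the general curve lies on a K3 surface by \cite{MM}, so $c\ge1$ by \cite{Wa1}, and Theorem B iii) applies.
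\end{proof}

\end{document}
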